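# Perfect complexes with support and sheaves of finite projective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a closed subset of a quasi-projective Cohen–Macaulay scheme over a field. We prove that the perfect complexes supported on $V$ form the derived category of the sheaves of finite projective dimension supported on $V$ if and only if a single such sheaf has support exactly $V$. For these schemes, this replaces the sufficient conditions of Krishnamoorthy and Sane by a necessary and sufficient one, valid in every characteristic. We also give a numerical criterion, and show that the Cohen–Macaulay hypothesis cannot be dropped.

## 1. Introduction

All schemes are noetherian, separated and finite-dimensional. Let $X$ be a scheme with an ample line bundle $L$, and let $V\subseteq X$ be closed. We use three categories:

- $\mathcal L_V$, the coherent sheaves supported in $V$;
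- $\mathcal H_V\subseteq\mathcal L_V$, those whose stalks have finite projective dimension;
- $\mathcal H_V^{\le g}\subseteq\mathcal H_V$, those whose stalks have projective dimension at most $g$.

We ask when the natural functor
$$\Phi_V:D^b(\mathcal H_V)\longrightarrow \operatorname{Perf}_V(X)$$
to perfect complexes supported in $V$ is an equivalence.

### Previous results

The regular case is classical. For complete intersections, see [TT, Exercise 5.7], [RS] and [FH] for K-theory, and [SS], [Man1], [Man2] for derived categories.

The most general results I know are in [GaS] (affine case) and [KS] (quasi-projective case). They show that $\Phi_V$ is an equivalence if $V$ has a *cofinal system of thickenings* of finite projective dimension. In characteristic $p$, Frobenius produces such a system from one ideal of finite projective dimension. If that ideal is perfect of grade $g$, then [KS, Theorem 1.3] gives
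$$D^b(\mathcal H_V^{\le g})\simeq D^b(\mathcal H_V)\simeq\operatorname{Perf}_V(X).\tag{1}$$

### New results

A *branch* of a local ring $R$ is a domain $D=\widehat R/P$, where $P$ is a minimal prime of $\widehat R$. For $p\in V$, a branch $D$ of $\mathcal O_{X,p}$ is *$V$-critical* if the inverse image of $V$ in $\operatorname{Spec}D$ is the closed point. We write $\chi_\infty$ for the Dutta multiplicity, recalled in §3.

**Theorem A.** *Suppose that $X$ is a scheme over a field and is Cohen–Macaulay at the points of $V$. The following are equivalent.*

- *(a) $\Phi_V$ is an equivalence.*
- *(b) Every object of $\mathcal L_V$ is a quotient of an object of $\mathcal H_V$.*
- *(c) $V$ is the support of a coherent sheaf of finite projective dimension.*
- *(d) Some $F\in\operatorname{Perf}_V(X)$ satisfies $\chi_\infty(F\otimes D)>0$ for every $V$-critical branch $D$.*

*The field is needed only for (c)$\Rightarrow$(d), and there it suffices that the critical branches contain fields.*

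So one sheaf, which need not be cyclic or perfect, replaces the cofinal system of ideals. In particular, on these schemes the second equivalence in (1) holds in characteristic zero for every ideal of finite projective dimension.

On a normal variety, the critical branches lie exactly at the generic points of $V$. If these are regular points of $X$, then (d) just asks for a perfect complex with positive Euler characteristic at each of them. In general, critical branches also occur at other points, even when (c) holds [Ma], [KC].

**Corollary B.** *Let $X$ and $V$ satisfy the hypotheses of Theorem A.*

1. *If (c) holds, then $\mathbb K(\mathcal H_V)\to\mathbb K(X)\to\mathbb K(X\setminus V)$ is a homotopy fibration of nonconnective K-theory spectra. Moreover $D^b(\overline{\mathscr A}\cap\mathcal L_V)\simeq D^b_V(\mathscr A)$ for every resolving subcategory $\mathscr A\subseteq\operatorname{Coh}X$ containing the vector bundles. Here $\overline{\mathscr A}$ denotes the sheaves of finite $\mathscr A$-dimension.*
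2. *The functor $\Phi_V$ is always fully faithful. Its image consists of the perfect complexes supported in $\bigcup_{M\in\mathcal H_V}\operatorname{Supp}M$.*
3. *Suppose $V=f^{-1}(Z)$, where $f:X\to Y$ is any morphism to a smooth variety and $Z\subseteq Y$ is closed of pure codimension $c$. If $V$ has codimension at least $c$, then (a)–(d) hold.*

**Proposition C (sharpness).** *For perfect ideals in characteristic zero, the first functor in (1) can fail to be an equivalence with $X$ regular. The second can fail with $X$ Cohen–Macaulay away from one point.*

The following local theorem is our substitute for Frobenius. Let $A_0(R)$ be the Grothendieck group of perfect complexes with finite length homology. When $R$ is Cohen–Macaulay, call $[R/(\mathbf x)]$ a *Koszul class* if $\mathbf x$ is a system of parameters. Weights refer to Adams operations.

**Theorem D.** *Let $R$ be any Cohen–Macaulay local ring of dimension $d$.*

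1. *The weight $d$ part of $A_0(R)_{\mathbb Q}$ is spanned by Koszul classes.*
2. *A class $u$ of weight $d$ is a nonempty sum of positive rational multiples of Koszul classes if and only if $\chi(u\otimes D)>0$ for every branch $D$ of $R$.*

Koszul classes generate $A_0(R)$ when $d\le2$ [Ho], but not in general [DHM].

**Conventions.** The codimension of a point $p$ is $\dim\mathcal O_p$. A closed set has codimension $\ge n$ if all its points do. It then has only finitely many points of codimension $n$.

Tensor products of complexes are derived. We write $\ell$ for length and $e(\mathbf x;M)=\chi(K(\mathbf x)\otimes M)$ for multiplicity, where $K(\mathbf x)$ is the Koszul complex. We often use coset prime avoidance: if $(a)+J$ lies in none of finitely many primes, then some element of $a+J$ avoids them all.

## 2. A formal criterion, and sharpness

No Cohen–Macaulay hypothesis is needed in this section. Let $\mathscr A$ be as in Corollary B and let $0\le g\le\infty$. Let $\mathcal E\subseteq\mathcal L_V$ consist of the sheaves whose $\mathscr A$-dimension is finite and at most $g$. It is closed under extensions, summands and kernels of surjections [KS, §5].

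**Proposition 2.1.** *The following are equivalent:*

- *(i) $D^b(\mathcal E)\to D^b_V(\mathscr A)$ is an equivalence;*
- *(ii) this functor is essentially surjective;*
- *(iii) every object of $\mathcal L_V$ is a quotient of an object of $\mathcal E$.*

*If they hold for $\mathcal E=\mathcal H_V^{\le g}$, then $H^i_V(\mathcal O_p)=0$ for all $p\in V$ and $i>\min(g,\operatorname{depth}\mathcal O_p)$.*

*Proof.* (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let $M\in\mathcal L_V$. Choose a vector bundle $E$ surjecting onto $M$, and sections $\mathbf s$ of a power of $L$ that annihilate $M$ and have zero set $V$. Represent $K(\mathbf s)\otimes E$ by a bounded complex $C$ over $\mathcal E$. It is exact in negative homological degrees, so its sheaf of cycles $Z_0(C)$ lies in $\mathcal E$. This sheaf surjects onto $H_0(C)$, hence onto $M$.

(iii)$\Rightarrow$(i). The bounded derived category of a resolving subcategory embeds fully faithfully in that of the ambient abelian category [Ke1, §12]. Apply this to $\mathcal E\subseteq\mathcal L_V$ and to $\mathscr A\subseteq\operatorname{Coh}X$. Also $D^b(\mathcal L_V)\simeq D^b_V(\operatorname{Coh}X)$ by Artin–Rees [Ke2, §1.15]. This gives full faithfulness.

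Resolve $F\in D^b_V(\mathscr A)$ by a complex $C$ over $\mathcal E$ that is bounded on the right. For $n\gg0$ the sheaf $Z_n(C)$ belongs to $D^b(\mathscr A)$, so it has finite $\mathscr A$-dimension. Furthermore
$$\dim_{\mathscr A}Z_{n+1}(C)\le\max(g,\dim_{\mathscr A}Z_n(C)-1).$$
Hence a truncation of $C$ is a bounded complex over $\mathcal E$ representing $F$.

For the last claim, put $R=\mathcal O_p$ and let $I\subseteq R$ define $V$. Choose $M\in\mathcal E$ with $M_p\twoheadrightarrow R/I^n$. Lifting $1$ shows that $R/I^m\to R/I^n$ factors through $M_p$ for $m\gg0$. Since $\operatorname{pd}M_p\le\min(g,\operatorname{depth}R)$, the limit $\varinjlim\operatorname{Ext}^i(R/I^n,R)$ vanishes in the stated range. ∎

*Proof of Proposition C.* Let $S$ be the local ring at the origin of the space of $2\times3$ matrices over a field $k$ of characteristic zero. The ideal $I$ of maximal minors is perfect of grade $2$, but $H^3_I(S)\neq0$ (Hochster; see [BSc]). So Proposition 2.1(i) fails for $\mathcal H_V^{\le2}$. It holds for $\mathcal H_V$ because $S$ is regular.

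Now let $N$ be the second syzygy of $k$ over $S$, and let $R=S\ltimes N$. This ring has depth $2$ and is Cohen–Macaulay on its punctured spectrum. We have $\operatorname{Tor}^S_i(S/I,N)=\operatorname{Tor}^S_{i+2}(S/I,k)=0$ for $i>0$, and $R$ has depth at least $2$ along $V(IR)$. Thus $IR$ is perfect of grade $2$. But $H^3_{IR}(R)\supseteq H^3_I(S)\ne0$, so $\Phi_{V(IR)}$ is not an equivalence. ∎

## 3. K-theory with supports

Write $K_n(Y,Z)$ for the K-groups of perfect complexes on $Y$ supported in a closed set $Z$. Only $n\ge0$ is used. For a local ring put $A_n(R)=K_n(\operatorname{Spec}R,\{\mathfrak m\})$. We use the following results. The first three are from [TT, §§2, 3, 5].

**(K1)** For closed $Z'\subseteq Z$ there is a long exact sequence
$$\cdots\to K_n(Y,Z')\to K_n(Y,Z)\to K_n(Y\setminus Z',Z\setminus Z')\xrightarrow{\partial}K_{n-1}(Y,Z')\to\cdots.$$
It is $K_*(Y)$-linear up to sign and compatible with pushforward along regular closed immersions.

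**(K2)** If $Z$ has codimension $\ge c$, excision and continuity give
$$\varinjlim_{Z'}K_n(Y\setminus Z',Z\setminus Z')=\bigoplus_{p\in Z,\ \operatorname{codim}p=c}A_n(\mathcal O_p),$$
where $Z'\subseteq Z$ runs over closed sets of codimension $\ge c+1$. Also $A_n(R)=A_n(\widehat R)$.

**(K3)** A perfect complex on an open set $U\subseteq Y$ extends to $Y$ if its class comes from $K_0(Y)$.

**(K4)** The Adams operation $\psi=\psi^2$ acts on $K_n(Y,Z)$, compatibly with pullback and with the sequences (K1) [GS2]. Here one uses Zariski descent [TT, §10] to identify these groups with the cohomology with supports of $\mathbb Z\times BGL^+$. The *weight $i$ part* is the generalized $2^i$-eigenspace of $\psi$ on $K_n(Y,Z)_{\mathbb Q}$.

For a local ring $R$, the group $K_n(R)_{\mathbb Q}$ is the sum of its parts of weights $0,\dots,n$ [So]. If the residue field is infinite, the weight $n$ part is spanned by symbols $\{u_1,\dots,u_n\}$ of units [So], [NS].

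**(K5)** Gillet and Soulé [GS1, §4] also define a natural operation $\psi'$ on $K_0(Y,Z)$ using complexes of vector bundles. It is multiplicative, equals $\psi$ when $Z=Y$, and satisfies $\psi'[K(a)]=2[K(a)]$ for a single element $a$.

**Lemma 3.1.** *If $Y$ is the spectrum of a local ring, then $\psi=\psi'$ on $K_0(Y,Z)_{\mathbb Q}$. In particular, the Koszul complex on $i$ elements has weight $i$.*

*Proof.* Let $F$ be a finite free complex, exact off $Z$. It is a termwise split subcomplex of the cone of its identity. That cone is the base change of a contractible finite free complex $C$ over $\mathbb Z$. Write $C_i=E_i\oplus E_{i-1}$, with differential $(a,b)\mapsto(b,0)$.

Let $T$ be the projective $\mathbb Z$-scheme of subcomplexes of $C$ whose terms are subbundles of the same ranks as the $F_i$. Let $T^\circ$ be the open set where the tautological complex is exact. An exact subcomplex amounts to subbundles $B_i\subseteq E_i$ of fixed ranks, together with arbitrary maps $B_{i-1}\to E_i/B_i$. So $T^\circ$ is empty or a vector bundle over a product of Grassmannians. As $K_1(\mathbb Z)$ is finite, $K_1(T^\circ)_{\mathbb Q}=0$.

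Therefore $K_0(T,T\setminus T^\circ)_{\mathbb Q}$ injects into $K_0(T)_{\mathbb Q}$, and $\psi=\psi'$ on the tautological complex. Pull back to $Y$. ∎

**Lemma 3.2.** *The group $K_n(Y,Z)_{\mathbb Q}$ is the sum of its parts of weights $0,\dots,n+\dim Y$. A class of weight $w$ comes from a class of weight $w$ supported in a closed subset of $Z$ of codimension $\ge w-n$.*

*Proof.* Induct on $\dim Y$. Let $U_p$ be the punctured spectrum at a point $p$ of codimension $c$. By (K4) and induction, the exact sequence $K_{n+1}(U_p)\to A_n(\mathcal O_p)\to K_n(\mathcal O_p)$ shows that $A_n(\mathcal O_p)_{\mathbb Q}$ has weights in $[0,n+c]$.

Let $G^c=\varinjlim K_n(Y,Z')_{\mathbb Q}$, over closed $Z'\subseteq Z$ of codimension $\ge c$. By (K1) and (K2), the sequence
$$G^{c+1}\to G^c\to\bigoplus_{p\in Z,\ \operatorname{codim}p=c}A_n(\mathcal O_p)_{\mathbb Q}$$
is exact. Descending induction on $c$ gives the first claim. Taking weight parts is exact, so a class of weight $w>n+c$ in $G^c$ lifts to one in $G^{c+1}$. ∎

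Write $\alpha^{(i)}$ for the weight $i$ component of $\alpha$.

**(K6)** Let $D$ be a complete local domain of dimension $d$, and $F$ a finite free complex with finite length homology. Its Dutta multiplicity is $\chi_\infty(F)=\operatorname{ch}_d(F)\cap[D]$. Kurano and Roberts prove $\operatorname{ch}_i\circ\psi'=2^i\operatorname{ch}_i$. By local Riemann–Roch and Lemma 3.1, this gives
$$\chi_\infty(F)=\chi([F]^{(d)}).$$
If $D$ contains a field, and $F$ is non-exact and concentrated in degrees $0,\dots,d$, then $\chi_\infty(F)>0$ [KR, Theorems 1.2 and 3.1].

This last positivity statement is the only reason for the field in Theorem A.

## 4. Proof of Theorem D(1)

The moving argument in this section is modelled on the approximation arguments of Kato and Saito [KaS].

**Lemma 4.1.** *Let $(B,\mathfrak n)$ be a local ring with total quotient ring $Q(B)$. If $a_2,\dots,a_n$ are nonzerodivisors and $z\in1+a_2\cdots a_n\mathfrak n$, then $\{z,a_2,\dots,a_n\}\in K_n(Q(B))$ comes from $K_n(B)$.*

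*Proof.* Let $a\in\mathfrak n$ be a nonzerodivisor and $z\in1+aJ$, with $J\subseteq\mathfrak n$. Put $z'=z-(z-1)/a\in1+J$. Then $1-az'=(1-a)z$. The Steinberg relation $\{(1-a)z,az'\}=0$ gives
$$\{z,a\}=\{z',(1-a)z\}.$$
Using this identity and anticommutativity, replace the nonunits among the $a_i$ by units one at a time. ∎

For $d=0$ we have $A_0(R)=\mathbb Z[R]$, and both parts of Theorem D are clear. Assume $d\ge1$.

Write $A_n(p)=A_n(R_p)$. For primes $p\subset q$ whose heights differ by one, let $\partial_{pq}$ be the composite $A_n(p)\to K_n(U_q)\to A_{n-1}(q)$. Let $T_n(p)\subseteq A_n(p)$ be generated by the classes
$$[R_p/(\mathbf x)]\cdot\{u_1,\dots,u_n\},\tag{2}$$
with $\mathbf x$ a system of parameters of $R_p$ and $u_i\in R_p^\times$.

**Step 1: reduction to iterated boundaries.** Let $q$ have height $h\ge1$. The group $K_{d-h}(R_q)_{\mathbb Q}$ has no weight $d$ part. So a weight $d$ class in $A_{d-h}(q)_{\mathbb Q}$ lifts to a weight $d$ class in $K_{d-h+1}(U_q)_{\mathbb Q}$. By Lemma 3.2, the lift is a sum of weight $d$ classes coming from primes of height $h-1$.

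Iterate this, and apply (K4) at the minimal primes, whose residue fields are infinite. We find that the weight $d$ part of $A_0(R)_{\mathbb Q}$ is spanned by iterated boundaries of elements of $T_d(p)$, with $p$ minimal.

We must show that these boundaries lie in $T_0(\mathfrak m)$. By induction along the chain, it suffices to prove, for saturated chains $p\subset q$ and $p\subset q\subset r$,
$$\partial_{pq}T_1(p)\subseteq T_0(q),\qquad \partial_{qr}\partial_{pq}T_n(p)\subseteq\sum_{q'}\partial_{q'r}T_{n-1}(q')\quad(n\ge2).\tag{3}$$
Here $q'\subset r$ runs over primes of the same height as $q$.

**Step 2: the first inclusion.** Consider a class (2) with $n=1$. By prime avoidance, the ideal $(\mathbf x)R_p$ is generated by an $R_q$-regular sequence, again denoted $\mathbf x$. Then $B=R_q/(\mathbf x)$ is Cohen–Macaulay of dimension one, and $R_p/(\mathbf x)$ is a factor of $Q(B)$.

Extend $u_1$ by $1$ on the other factors, and write it as $a/b$ with $a,b$ nonzerodivisors of $B$. Its boundary is $\pm([B/a]-[B/b])$, which lies in $T_0(q)$.

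**Step 3: the second inclusion.** In the same way, pass to $B=R_r/(\mathbf x)$, which is Cohen–Macaulay of dimension two. By pushforward and multilinearity, it suffices to treat a symbol $\sigma=\{a_1,\dots,a_n\}\in K_n(Q(B))$ whose entries are nonzerodivisors of $B$. Write $\partial_{q'}\sigma$ for its boundary at a height one prime $q'$ of $B$.

For $i=1,\dots,n$ in turn, replace $a_i$ by a nonzerodivisor $a_i'\in a_i+q^N$. Choose it outside every height one prime other than $q$ that contains an earlier entry. Take $N$ so large that $q^NB_q\subseteq a_1\cdots a_nqB_q$. Lemma 4.1, applied over $B_q$ with $z=a_i'/a_i$, shows that $\partial_q\sigma$ does not change.

After these replacements, at most one entry is a nonunit at any $q'\ne q$. By the linearity in (K1), $\partial_{q'}\sigma\in T_{n-1}(q')$. Finally, exactness of the localization sequence gives $\sum_{q'}\partial_{q'r}\partial_{q'}\sigma=0$, where the sum includes $q$. This proves (3). ∎

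## 5. Proof of Theorem D(2)

Let $R$ be a complete equidimensional local ring of dimension $d\ge1$. A *parameter function* is a symmetric real function $\lambda$ on systems of parameters with the following property. For each fixed $\mathbf x'=(x_1,\dots,x_{d-1})$ there are constants $c_{\mathfrak p}\ge0$ such that
$$\lambda(\mathbf x',y)=\sum_{\mathfrak p\in\operatorname{Min}(\mathbf x')}c_{\mathfrak p}\,\ell(R/(\mathfrak p,y))\quad\text{for all }y.\tag{4}$$
Such a function takes products in one entry to sums. It is unchanged if an entry is multiplied by a unit, or altered by an element of the radical of the ideal generated by the other entries.

**Theorem 5.1.** *Every parameter function has the form $\sum_{P\in\operatorname{Min}R}c_P\,e(-;R/P)$ with $c_P\ge0$. The functions $e(-;R/P)$ are linearly independent.*

*Proof.* We may assume that $R$ is reduced. Both claims are proved by induction on $d$. We use the associativity formula
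$$e(f,\mathbf y;R/P)=\sum_{Q\in\operatorname{Min}(f)}\ell\big(R_Q/(P,f)\big)\,e(\mathbf y;R/Q).\tag{5}$$

**Independence.** For $d=1$, the functions are positive multiples of the valuations on the distinct factors of $Q(R)$, and parameters generate $Q(R)^\times$. For $d>1$, given $P$, choose a height one prime $Q$ containing $P$ and no other minimal prime. Choose a parameter $f\in Q$, and apply (5) and independence over $R/(f)$.

**Reduction to a function on divisors.** For $d=1$ the first claim is (4). Let $d\ge2$. For a nonzerodivisor $f\in\mathfrak m$, induction over $R/(f)$ gives
$$\lambda(f,\mathbf y)=\sum_{Q\in\operatorname{Min}(f)}\mu_Q(f)\,e(\mathbf y;R/Q),\qquad\mu_Q(f)\ge0.$$
Put $\mu_Q(f)=0$ when $f\notin Q$. By independence, $\mu_Q(fg)=\mu_Q(f)+\mu_Q(g)$.

Call a height one prime $Q$ *regular* if $R_Q$ is a discrete valuation ring, and let $v_Q$ be its valuation. Only finitely many height one primes are not regular. A regular $Q$ contains a unique minimal prime $P$, and we say that $Q$ *lies on* $P$.

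An element of $Q(R)^\times$ with $v_Q=0$ is a ratio of nonzerodivisors outside $Q$. Hence $\mu_Q=c(Q)v_Q$ for some $c(Q)\ge0$. Call a nonzerodivisor $f\in\mathfrak m$ *admissible* if all its minimal primes are regular. For such $f$,
$$\lambda(f,\mathbf y)=\sum_Qc(Q)\,v_Q(f)\,e(\mathbf y;R/Q).\tag{6}$$

In any system of parameters $(f,\mathbf y)$, we can make $f$ admissible by adding an element of $(\mathbf y)$. By (5) and (6), it therefore suffices to prove that **$c$ is constant on the regular primes lying on each $P$.**

We use the Flenner–Trivedi theorem [OS, Theorem 1.1]. Given finitely many nonmaximal primes of a local ring, it provides $g\in\mathfrak m$ outside all of them, with $g\notin\mathfrak p^{(2)}$ for every nonmaximal prime $\mathfrak p$.

**The case $d=2$.** Put $(Q\cdot g)=\ell(R/(Q,g))$. For a function $a$ on regular primes and a system of parameters $f,g$ with admissible entries, set
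$$\langle f,g\rangle_a=\sum_Qa(Q)\,v_Q(f)\,(Q\cdot g).$$
Call $a$ *reciprocal* if this pairing is symmetric. By (6), $c$ is reciprocal. By (5), so is the indicator function $1_P$ of the primes lying on $P$.

Call an admissible $g$ *general* if $v_Q(g)\le1$ for all $Q$. General elements exist outside any given height one prime.

*Claim.* Let $g$ be general and $Q\not\ni g$ regular. There are a constant $C$ and admissible $f_N\in Q^{(N)}$, for $N\ge1$, such that $f_N,g$ is a system of parameters and
$$\langle f_N,g\rangle_1=\sum_{Q'\ni g}(Q'\cdot f_N)\le N(Q\cdot g)+C.\tag{7}$$

To prove this, let $B=(R/(g))_{\rm red}$ and $J=Q^{(N)}B$. Since $g$ is a nonzerodivisor on $R/Q^{(N)}$, we have $\ell(B/J)\le N(Q\cdot g)$. Let $\widetilde B$ be the normalization of $B$, and fix a nonzerodivisor $t$ in the conductor. Write $J\widetilde B=h\widetilde B$. Then $th\in J$, and
$$\ell(B/thB)=\ell(\widetilde B/th\widetilde B)\le\ell(\widetilde B/t\widetilde B)+\ell(\widetilde B/B)+\ell(B/J).$$
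Lift $th$ to $f_N\in Q^{(N)}$, and make it admissible by adding an element of $gQ^{(N)}$. The middle term of (7) equals $\ell(B/f_NB)$. This proves the claim.

Now let $a\ge0$ be reciprocal, and let $Q$ lie on $P$. Then
$$N\,a(Q)(Q\cdot g)\le\langle f_N,g\rangle_a=\sum_{Q'\ni g}a(Q')(Q'\cdot f_N).$$
By reciprocity of $1_P$, the primes $Q'$ on $P$ contribute at least $N(Q\cdot g)$ to the sum in (7). The others therefore contribute at most $C$. Dividing by $N$ and letting $N\to\infty$ gives the maximum principle
$$a(Q)\le\max\{a(Q'):g\in Q',\ Q'\text{ lies on }P\}.\tag{8}$$
It holds trivially when $g\in Q$.

In particular, $c$ attains a maximum $b_P$ on the primes lying on $P$, say at $Q_0$. The function $a=\sum_Pb_P1_P-c$ is reciprocal, nonnegative and bounded, and $a(Q_0)=0$. Choose a general $g\notin Q_0$, and take the elements $f_N$ for $Q_0$. By (7),
$$\sum_{Q'\ni g}a(Q')(Q'\cdot f_N)=\langle f_N,g\rangle_a\le C\sup a.$$

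Since $\bigcap_NQ_0^{(N)}=P$, Chevalley's theorem shows that $f_N\to0$ in the $\mathfrak m$-adic topology of $R/P$. Thus $(Q'\cdot f_N)\to\infty$ for every $Q'\ni g$ lying on $P$, and so $a(Q')=0$ for these primes. By (8), $a$ vanishes on all regular primes lying on $P$. Hence $c=b_P$ there.

**The case $d\ge3$.** First suppose that distinct height one primes $Q,Q'$ lie in a height two prime $q$ with $R_q$ regular. By prime avoidance, choose admissible $f,g$ forming part of a system of parameters, with $fR_q=QR_q$ and $gR_q=Q'R_q$.

Expand $\lambda(f,g,\mathbf y)=\lambda(g,f,\mathbf y)$ using (6) and associativity. By independence over $R/(f,g)$, we may compare the coefficients of $e(\mathbf y;R/q)$. They are $c(Q)\ell(R_q/(f,g))$ and $c(Q')\ell(R_q/(f,g))$. So $c(Q)=c(Q')$.

Now let $Q_1,Q_2$ be any regular primes on $P$. Let $S$ be the normalization of $R/P$, which is a complete local domain. Let $\Delta\subset\operatorname{Spec}S$ be the inverse image of the singular locus of $R$. We identify primes of $S$ outside $\Delta$ with their images in $\operatorname{Spec}R$.

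Apply Flenner–Trivedi in $S$. Choose $g\neq0$ outside the generic points of all positive-dimensional components of
$$\operatorname{Sing}S,\qquad\Delta,\qquad V(Q_i),\qquad V(Q_i)\cap\Delta.$$
The singular locus of $S/(g)$ then has dimension at most $d-3$. By Grothendieck's connectedness theorem [BS, §19.2], removing a closed set of dimension at most $d-3$ cannot disconnect $V(g)$. So $V(g)$ is irreducible, and its generic point $Q$ is outside $\Delta$.

The set $V(Q_i)\cap V(g)$ has dimension $d-2$ and meets $\Delta$ in dimension at most $d-3$. Thus $Q_i$ and $Q$ lie in a common height two prime outside $\Delta$. It follows that $c(Q_1)=c(Q)=c(Q_2)$. ∎

*Proof of Theorem D(2).* Necessity follows from $\chi([R/(\mathbf x)]\otimes D)=e(\mathbf x;D)>0$.

For sufficiency, we may assume that $R$ is complete and $d\ge1$. Let $\mathcal C$ be the cone of nonnegative rational combinations of Koszul classes. By part (1), it spans the weight $d$ part $\mathcal K$.

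For any Koszul classes $\kappa,\kappa'$, there is $t>0$ with $t\kappa-\kappa'\in\mathcal C$. Indeed, by prime avoidance any two systems of parameters are connected by changing one entry at a time. For $(\mathbf x',x)$ and $(\mathbf x',y)$, write $x^t\equiv yz\pmod{\mathbf x'}$ with $z\in\mathfrak m$. Then
$$t[R/(\mathbf x',x)]-[R/(\mathbf x',y)]=[R/(\mathbf x',z)].$$

Fix a Koszul class $\kappa$. For $\beta\in\mathcal K$ put
$$\rho(\beta)=\inf\{t\in\mathbb Q:t\kappa-\beta\in\mathcal C\}.$$
The set is nonempty, and it is bounded below by $\chi(\beta)/\chi(\kappa)$. The function $\rho$ is sublinear. By Hahn–Banach there is a $\mathbb Q$-linear map $\lambda:\mathcal K\to\mathbb R$ with $\lambda\le\rho$ and $\lambda(-u)=\rho(-u)$. The inequality $\lambda\le\rho$ forces $\lambda\ge0$ on $\mathcal C$ and $\lambda(\kappa)=1$.

We check that $\mathbf x\mapsto\lambda[R/(\mathbf x)]$ satisfies (4). Put $B=R/(\mathbf x')$. The map $y\mapsto\lambda[B/y]$ extends to a homomorphism $\mu:Q(B)^\times\to\mathbb R$ that is nonnegative on nonzerodivisors of $B$.

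If $f\in Q(B)^\times$ is integral over $B$, there is a nonzerodivisor $b$ with $bf^j\in B$ for all $j\geq 0$. Hence $\mu(f)\ge0$. So $\mu$ is a nonnegative combination of the valuations on the branches of $B$. This is (4).

By Theorem 5.1, $\lambda=\sum_Dc_D\,\chi(-\otimes D)$ on $\mathcal K$, where the $c_D$ are nonnegative and not all zero. Thus $\rho(-u)=-\lambda(u)<0$. So $u+t\kappa\in\mathcal C$ for some rational $t<0$, as required. ∎

## 6. From perfect complexes to modules

In this section $R$ is Cohen–Macaulay local of dimension $d$, with punctured spectrum $U$. Fix a system of parameters $\mathbf x$. Put $J_t=(x_1^t,\dots,x_d^t)$ and $\kappa=[R/J_1]$, so that $[R/J_t]=t^d\kappa$. We use the method of killing homology with Koszul complexes, as in [RS] and [FH].

**Lemma 6.1.** *Let $F$ be a perfect complex with $H_i(F)=0$ for $i<0$ and $H_i(F)$ of finite length for $i>0$. There are a module $E$ of finite projective dimension and a map $E\to F$, surjective on $H_0$, whose cone is a finite iterated extension of shifts of the modules $R/J_t$.*

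*Proof.* Represent $F$ by a finite free complex in degrees $0,\dots,s$. If $s\le d$, the acyclicity lemma shows that $F$ resolves $H_0(F)$.

Suppose $s>d$. At $q\in U$, the complex $F_q$ is a module of projective dimension at most $\operatorname{ht}q$. So the support of $H^j(F^\vee)$ in $U$ has dimension at most $d-1-j$. Grothendieck vanishing gives $H^s(U,F^\vee)=0$. Therefore
$$\varinjlim_t\operatorname{Hom}\big((R/J_t)[-s],F^\vee\big)=H^s_{\mathfrak m}(F^\vee)\longrightarrow H^s(F^\vee)$$
is surjective. Choose a map $(R/J_t)^r[-s]\to F^\vee$ that is surjective on $H^s$. Dualizing its cone gives a triangle
$$F'\to F\to(R/J_t)^r[s-d]\to F'[1],$$
with $F'$ represented by a finite free complex in homological degrees at most $s-1$.

Since $s-d\ge1$, the complex $F'$ satisfies the hypotheses of the lemma, and $H_0(F')\to H_0(F)$ is surjective. Induct on $s$. ∎

**Lemma 6.2.** *Let $\beta\in A_0(R)$. For all large $j$, the class $j\kappa-\beta$ is represented by a module of finite length and finite projective dimension.*

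*Proof.* Represent $\beta$ by a complex. Shift it by an even integer so that Lemma 6.1 applies. We get $\beta\in[E]+\mathbb Z\kappa$, with $E$ of finite length. Choose a surjection $(R/J_t)^r\to E$ with kernel $E'$. Then $-\beta\in[E']+\mathbb Z\kappa$. ∎

**Lemma 6.3.** *Let $M$ be a finite module such that $M|_U$ is the restriction of a perfect complex $F$ over $R$. There is a surjection $E\to M$ with kernel of finite length and $\operatorname{pd}E<\infty$.*

*Proof.* We have $\operatorname{Hom}_U(F,M)=\varinjlim_t\operatorname{Hom}(F\otimes J_t,M)$. After replacing $F$ by some $F\otimes J_t$, we obtain a map $F\to M$ whose cone $C$ has finite length homology.

Suppose the lowest nonzero homology of $C$ is in degree $i\le0$. Since $C=R\Gamma_{\mathfrak m}C$, there is a map $(R/J_t)^r[i]\to C$ that is surjective on $H_i$. Its cone $C'$ has no homology in degrees at most $i$. By the octahedral axiom, the fibre of $M\to C'$ is again perfect.

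Repeating this, we arrange that $H_i(C)=0$ for $i\le0$. Then $F$ satisfies the hypotheses of Lemma 6.1, and $H_0(F)\to M$ is surjective. Apply that lemma. ∎

## 7. Proof of Theorem A

Proposition 2.1 gives (a)$\Leftrightarrow$(b). For (b)$\Rightarrow$(c), take an object of $\mathcal H_V$ surjecting onto the structure sheaf of the reduced scheme $V$.

For (c)$\Rightarrow$(d), let $M\in\mathcal H_V$ have support $V$, and let $D$ be a critical branch at $p$. The minimal resolution of $M_p$ has length at most $\dim\mathcal O_p=\dim D$. Its tensor product with $D$ has nonzero homology of finite length. Apply (K6).

It remains to prove (d)$\Rightarrow$(b). Assume (d), and let $\alpha=[F]\in K_0(X,V)$.

### Critical branches

**Lemma 7.1.**

1. *If $Z\subseteq V$ is closed, only finitely many points have a $Z$-critical branch.*
2. *Let $p\in V$ have codimension $n$, and let $D$ be a branch at $p$ that is not $V$-critical. There is a point $r\in V$ of codimension $n-1$, specializing to $p$, such that $D$ is not $\overline{\{r\}}$-critical.*

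*Proof.* Work in an affine open set $\operatorname{Spec}A$, and let $I$ define the closed set in question. Put $R=A_p$ and $D=\widehat R/P$. Let $\mathfrak q$ be a minimal prime of $I\widehat R+P$, and let $q=\mathfrak q\cap A$.

Choose a nonzero $z\in\widehat R_{\mathfrak q}$ annihilated by $P$. For large $t$, its class modulo $I^t$ is nonzero and is annihilated by $P+I^t$. Hence $\mathfrak q\in\operatorname{Ass}(\widehat R/I^t\widehat R)$. Flatness [Mat, Theorem 23.2] gives
$$q\in\operatorname{Ass}(A/I^t),\qquad\mathfrak q\in\operatorname{Ass}(\widehat R/q\widehat R).$$

For a critical branch we have $q=p$. The set $\bigcup_t\operatorname{Ass}(A/I^t)$ is finite [Br], which proves (1).

In (2), the prime $\mathfrak q$ is nonmaximal. Since $R$ is Cohen–Macaulay, $\dim R/qR=\dim\widehat R/\mathfrak q$ [BH, Theorem 2.1.15]. Call this number $k\ge1$. Choose part of a system of parameters $y_1,\dots,y_{k-1}$ of $R/qR$. Some nonmaximal prime of $\widehat R$ contains $\mathfrak q$ and all the $y_i$. Its contraction $r$ has $\dim R/rR=1$ and is the required point. ∎

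### Positive classes in every codimension

Call a closed set $Z\subseteq V$ *$n$-good* if it has codimension $\ge n$ and there is a class $u\in K_0(X,Z)_{\mathbb Q}$ of weight $n$ with the following property: $\chi(u\otimes D)>0$ for every branch $D$ at every codimension $n$ point of $Z$.

By Theorem D, the germ of $u$ at each such point is a positive combination of Koszul classes.

**Proposition 7.2.** *Every closed set $Z_0\subseteq V$ of codimension $\ge n$ lies in an $n$-good set.*

*Proof.* Every branch at a codimension zero point of $V$ is critical. So $V$ is $0$-good, with $u=\alpha^{(0)}$.

Let $n\ge1$. By Lemma 3.2, $\alpha^{(n)}$ comes from a weight $n$ class $w\in K_0(X,Y)_{\mathbb Q}$, where $Y\subseteq V$ has codimension $\ge n$. Enlarge $Y$ so that it contains $Z_0$. By (d) and (K6), $\chi(w\otimes D)>0$ for every $V$-critical branch at a codimension $n$ point of $Y$.

For each of the finitely many other branches at these points, choose $r$ as in Lemma 7.1(2). By induction there is an $(n-1)$-good set $Z'$, with class $u'$, containing $Y$ and all these points $r$.

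By ampleness, choose a section $s$ of a power of $L$ that vanishes on $Y$ and is nonzero at:

- every codimension $n-1$ point of $Z'$;
- every point of $Z'\setminus Y$ with a $Z'$-critical branch.

These are finitely many points outside $Y$, by Lemma 7.1(1). The set $Z=Z'\cap V(s)$ contains $Y$ and has codimension $\ge n$. Let $v\in K_0(X,Z)_{\mathbb Q}$ be the weight $n$ component of $u'\cdot[K(s)]$.

Let $D$ be a branch at a codimension $n$ point $p\in Z$. By (K5) and Lemma 3.1, the germ of $u'\cdot[K(s)]$ at $p$ already has weight $n$. The associativity formula therefore gives
$$\chi(v\otimes D)=\sum_{\mathfrak r}\chi(u'\otimes D_{\mathfrak r})\,\ell\big(D/(\mathfrak r,s)\big),\tag{9}$$
where $\mathfrak r$ runs over the nonmaximal primes of $D$ lying over $Z'$.

Each such $\mathfrak r$ lies over a point $r\in Z'$ of codimension $n-1$. It is minimal over $rD$, and $\dim D_{\mathfrak r}=n-1$. Thus systems of parameters of $\mathcal O_r$ remain systems of parameters in $D_{\mathfrak r}$. Since $u'_r$ is a positive combination of Koszul classes, every term of (9) is positive. Consequently $\chi(v\otimes D)\ge0$, with strict inequality unless $D$ is $Z'$-critical.

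Put $u=w+Nv$. There are three cases.

- If $p\notin Y$, then $w_p=0$ and $D$ is not $Z'$-critical.
- If $p\in Y$ and $D$ is $V$-critical, then $\chi(w\otimes D)>0$.
- If $p\in Y$ and $D$ is not $V$-critical, then it is not $Z'$-critical, by the choice of $Z'$.

So for large $N$ we have $\chi(u\otimes D)>0$ for all the finitely many branches in question. ∎

### Construction of the covering sheaf

Fix $M\in\mathcal L_V$. For each $n\ge-1$ we construct a surjection $M_n\to M$ in $\mathcal L_V$ and an open set $W_n$ such that:

1. $W_n$ contains $X\setminus V$ and all points of codimension at most $n$;
2. $M_n|_{W_n}$ has finite projective dimension;
3. its class in $K_0(W_n,V\cap W_n)$ is the restriction of some $\gamma_n\in K_0(X,V)$.

Start with $M_{-1}=M$ and $W_{-1}=X\setminus V$. Suppose stage $n-1$ is complete, and put $Z_0=X\setminus W_{n-1}$.

**Extending finite projective dimension.** Let $p\in Z_0$ have codimension $n$. Its punctured spectrum maps into $W_{n-1}$. By conditions 2 and 3 and (K3), Lemma 6.3 applies to $(M_{n-1})_p$. It gives a surjection $E\to(M_{n-1})_p$ with finite length kernel and $\operatorname{pd}E<\infty$.

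Let $j:\operatorname{Spec}\mathcal O_p\to X$ be the natural affine morphism. Form the quasi-coherent sheaf
$$G=M_{n-1}\times_{j_*(M_{n-1})_p}j_*E.$$
It surjects onto $M_{n-1}$ with kernel supported in $\overline{\{p\}}$, and $G_p=E$. A sufficiently large coherent subsheaf of $G$ has the same properties.

Make this modification for each of the finitely many points $p$. It does not change the stalks at other codimension $n$ points. We obtain a surjection $M'\to M_{n-1}$ in $\mathcal L_V$ that is an isomorphism on $W_{n-1}$. Finite projective dimension is an open condition. So $M'$ has finite projective dimension on an open set $W'$ containing $W_{n-1}$ and all codimension $n$ points.

**Restoring condition 3.** By Proposition 7.2, choose an $n$-good set $Z\supseteq Z_0$ with class $u$. After scaling, represent $u$ by an element of $K_0(X,Z)$.

The class $[M']-\gamma_{n-1}$ on $W'$ restricts to zero on $W_{n-1}$. By (K1), it comes from some $\beta\in K_0(W',Z\cap W')$.

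Let $p\in Z$ have codimension $n$. Apply Theorem D, and clear denominators and torsion. A positive multiple of $u_p$ is then a nonempty sum of Koszul classes in $A_0(\mathcal O_p)$. By Lemma 6.2, there is a single $N\ge1$ such that, for every such $p$,
$$Nu_p-\beta_p=[E_p],$$
where $E_p$ has finite length and finite projective dimension.

Extend each $E_p$ to a coherent sheaf supported in $\overline{\{p\}}$, and let $E'$ be the direct sum of these sheaves. By (K2), after removing from $W'$ a closed subset of $Z$ of codimension $\ge n+1$, we obtain an open set $W_n$ on which $E'$ has finite projective dimension and
$$[E']=Nu-\beta\quad\text{in }K_0(W_n,Z\cap W_n).$$
Put $M_n=M'\oplus E'$ and $\gamma_n=\gamma_{n-1}+Nu$. Conditions 1–3 hold.

For $n=\dim X$ we have $W_n=X$, so $M_n\in\mathcal H_V$. This proves (b) and completes the proof of Theorem A. ∎

## 8. Proof of Corollary B

**(1)** Nonconnective K-theory is invariant under exact functors of categories of complexes that induce derived equivalences [Sch]. Combine Theorem A with Thomason–Trobaugh localization [TT, Theorem 7.4]. The second claim follows from (b) and Proposition 2.1, since $\mathcal H_V\subseteq\overline{\mathscr A}\cap\mathcal L_V$.

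**(2)** The supports $V'$ of objects of $\mathcal H_V$ form a directed family, and $\mathcal H_V=\bigcup\mathcal H_{V'}$. Each $\Phi_{V'}$ is an equivalence by Theorem A. Pass to the filtered colimit. A closed subset of $\bigcup V'$ lies in a single $V'$, because it has finitely many generic points.

**(3)** We verify (d) for $F=Lf^*\mathcal O_Z$. Let $D$ be a critical branch at $p$. By [AFH], the map $\mathcal O_{Y,f(p)}\to D$ factors as a flat local map to a complete regular local ring $T$, followed by a surjection $T\to D$.

In $\operatorname{Spec}T$, the inverse image of $Z$ has pure codimension $c$ and meets $\operatorname{Spec}D$ only at the closed point. Serre's dimension inequality gives $\dim D\le c$. Since $V$ has codimension $\ge c$, we get $\dim D=c$.

At each generic point of $Z$, the class $[\mathcal O_Z]$ is a multiple of a Koszul class, so it has weight $c$ there. Hence $[\mathcal O_Z]-[\mathcal O_Z]^{(c)}$ comes from a closed subset of $Z$ of codimension $\ge c+1$. Serre's vanishing and positivity theorems in equal characteristic [Se, Chapter V] now give
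$$\chi_\infty(F\otimes D)=\chi^T(\mathcal O_Z\otimes T,\,D)>0.\qquad∎$$
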